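\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Existence, sign and multiplicity of equivariant vortices\\ in $p$-wave superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Ginzburg--Landau system for an isotropic $p$-wave superconductor, whose two equations are coupled at second order, and answer three questions of Alama, Bronsard and Lamy. Entire equivariant vortices with degrees $(n,n+2)$ exist for every integer $n$. For $n=-1$ the vortex is unique, with no assumption of sign or minimality, and its components have the conjectured signs. These results hold for every positive coupling constant in the range of strong ellipticity. Uniqueness is false in general: at the physical value of the coupling there are at least two vortices whenever $|n|$ is large.
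\end{abstract}

\section{Introduction}

A chiral $p$-wave superconductor has two bulk states, exchanged by time reversal. Its order parameter is a pair $\eta=(\eta_-,\eta_+)$ of complex functions, and a vortex in one component induces a nonzero value of the other near the core \cite{HA,SE}. Alama, Bronsard and Lamy \cite{ABL} began the mathematical study of these vortices. In the isotropic case, with the magnetic field neglected, they work with the energy
\begin{gather*}
E_t(\eta)=\int |\nabla\eta_-|^2+|\nabla\eta_+|^2+t\,(\Pi_+\eta_-)\cdot(\Pi_-\eta_+)+W(\eta),\\
W(\eta)=\tfrac12\left(|\eta_-|^2+|\eta_+|^2-1\right)^2+|\eta_-|^2|\eta_+|^2,
\end{gather*}
where $\Pi_\pm=\partial_x\pm i\partial_y$. (We have subtracted a constant from their potential.) The physical model is $t=1$. The Euler--Lagrange equations are
\begin{equation}\label{PDE}
\Delta\eta_\mp+\frac t2\,\Pi_\mp^2\eta_\pm=\eta_\mp\left(|\eta_\mp|^2+2|\eta_\pm|^2-1\right).
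\end{equation}
The symbol of the left-hand side is Hermitian with eigenvalues $-(1\pm\frac t2)|\xi|^2$, so the system is strongly elliptic exactly when $|t|<2$. Since $\eta_+\mapsto-\eta_+$ changes the sign of $t$, we take $0<t<2$ throughout.

For $n\in\Z$ and real-valued $f=(f_-,f_+)$, the equivariant ansatz
\begin{equation}\label{ansatz}
\eta_-=f_-(r)e^{in\theta},\qquad \eta_+=f_+(r)e^{i(n+2)\theta}
\end{equation}
reduces \eqref{PDE} to
\begin{equation}\label{ODE}
\begin{aligned}
&\Delta_rf_--\frac{n^2}{r^2}f_-+\frac t2\Big(\Delta_rf_++\frac{2(n+1)}{r}f_+'+\frac{n(n+2)}{r^2}f_+\Big)\\
&\qquad=f_-(f_-^2+2f_+^2-1),\\
&\Delta_rf_+-\frac{(n+2)^2}{r^2}f_++\frac t2\Big(\Delta_rf_--\frac{2(n+1)}{r}f_-'+\frac{n(n+2)}{r^2}f_-\Big)\\
&\qquad=f_+(f_+^2+2f_-^2-1),
\end{aligned}
\end{equation}
with $\Delta_rf=f''+f'/r$. We call $f$ an \emph{$n$-vortex} if \eqref{ansatz} is a smooth solution of \eqref{PDE} in $\R^2$ and $f(r)\to(1,0)$ as $r\to\infty$.

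Two results on $n$-vortices are proved in \cite[Theorems 1.2 and 1.3]{ABL}, both for $n=-1$. A vortex exists for $t=1$, and for small $t>0$ there is one with $0<f_-<1$ and $f_+<0$. That paper leaves open existence for $n\ne-1$ and uniqueness, and conjectures that the sign conditions persist for all $t\in(0,1]$. We know of no later work on these questions. Our first result removes the restriction on the degree.

\begin{thm}\label{thm1}
For every $n\in\Z$ and $t\in(0,2)$ there exists an $n$-vortex. Every $n$-vortex satisfies $\int_{\R^2}W(\eta)=\pi n^2$ and, as $r\to\infty$,
\begin{equation}\label{asym}
f_-=1-\frac{n^2}{2r^2}+O(r^{-4}),\quad f_+=\frac{t\,n(n+2)}{2r^2}+O(r^{-4}),\quad f'=O(r^{-3}).
\end{equation}
\end{thm}

In particular the constant $(1,0)$ is the only $0$-vortex. Theorem~\ref{thm1} is proved in Section~\ref{s_exist}, apart from the expansion, which is postponed to Section~\ref{s_asym}. In Section~\ref{s_one} we treat the degree studied in \cite{ABL}.

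\begin{thm}\label{thm2}
Let $n=-1$ and $t\in(0,2)$. There is exactly one $n$-vortex. It has the following properties:
\begin{enumerate}
\item[(a)] $f_+<0<f_-$ and $f_-^2+f_+^2<1$ in $(0,\infty)$;
\item[(b)] $f_-+f_+$ is positive and nondecreasing, and $|f_+|/f_-$ is nonincreasing.
\end{enumerate}
\end{thm}

Part (a) proves the conjecture of \cite{ABL}, on a larger range of $t$. By uniqueness it applies to all the entire solutions constructed there.

Theorems~\ref{thm1} and \ref{thm2} suggest that there might be exactly one vortex in each degree. In Section~\ref{s_large} we show that this is false for the physical system.

\begin{thm}\label{thm3}
Let $t=1$. There is $n_0$ such that, for every $n\in\Z$ with $|n|\ge n_0$, there exist two $n$-vortices for which $f_-+f_+$ takes nonzero values of opposite sign at $r=\frac{\sqrt5}{2}|n+1|$.
\end{thm}

For these degrees both components are positive near infinity, by \eqref{asym}. Hence one of the two vortices has a component which changes sign. We do not compute $n_0$, and we do not decide uniqueness for the remaining degrees $|n|<n_0$, $n\notin\{-1,0\}$.

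Several of our tools come from earlier work. As in \cite{ABL}, we minimize in large disks and use a Pohozaev identity; the formula for $\int W$ is the analogue of the quantization in \cite{BMR}. Uniform estimates are deduced from the Pohozaev bound without a maximum principle, as Kowalczyk, Lamy and Smyrnelis \cite{KLS} do for the anisotropic Ginzburg--Landau equation. For $n=-1$, the substitution $f_-\pm f_+$ turns \eqref{ODE}, up to scaling, into a system studied by Alama and Gao \cite{AG}. They prove existence and uniqueness of its \emph{nonnegative} solutions. Here we must also order the two new unknowns and exclude solutions which change sign. For the latter we adapt Mironescu's idea \cite{M} of a Pohozaev identity for the quotient of two solutions. Theorem~\ref{thm3} rests on trapping a circular domain wall at a local minimum of its energy, in the spirit of Kohn and Sternberg \cite{KS}. Circular walls have been observed numerically in multiply quantized $p$-wave vortices \cite{SE,GB}.

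\section{Entire vortex solutions}\label{s_exist}

Let $\mathcal H_R$ be the affine space of real-valued pairs $f$ with $f(R)=(1,0)$ for which \eqref{ansatz} belongs to $H^1(B_R)$. Write $I(f;R)$ for $\frac1{2\pi}$ times the energy $E_t(\eta)$ in $B_R$, and put
\[
h_-=f_-'-\frac nrf_-,\qquad h_+=f_+'+\frac{n+2}{r}f_+ .
\]
An integration by parts gives $\frac1{2\pi}\int_{B_R}|\nabla\eta|^2=\int_0^R(h_-^2+h_+^2)\,r\,dr+n$, and so
\begin{equation}\label{I}
I(f;R)=\int_0^R\left(h_-^2+h_+^2+t\,h_-h_++W(f)\right)r\,dr+n .
\end{equation}
Since $t<2$, the functional $I$ is coercive and weakly lower semicontinuous on $\mathcal H_R$. It therefore attains its minimum on every nonempty weakly closed subset.

A critical point of $I$ solves \eqref{ODE}, so $\eta$ solves \eqref{PDE} in $B_R\setminus\{0\}$. A point has zero $H^1$ capacity, so $\eta$ is a weak solution in $B_R$, and it is smooth by elliptic regularity.

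Define the quadratic forms
\begin{gather*}
K(\xi)=\xi_-^2+\xi_+^2+t\,\xi_-\xi_+\ge0,\\
V(f)=n^2f_-^2+(n+2)^2f_+^2-t\,n(n+2)f_-f_+ .
\end{gather*}
Multiply the equations \eqref{ODE} by $2r^2f_-'$ and $2r^2f_+'$ and add. The terms containing the factor $n+1$ cancel, and we are left with
\[
\left[r^2K(f')-V(f)\right]'=r^2\left[W(f)\right]'.
\]
Continuity of $\eta$ at the origin gives $nf_-(0)=(n+2)f_+(0)=0$, so $V(f(0))=0$. Hence
\begin{equation}\label{poho}
2\int_0^\rho W(f)\,r\,dr=V(f(\rho))+\rho^2W(f(\rho))-\rho^2K(f'(\rho)).
\end{equation}

\begin{prop}\label{compact}
Let $R_j\to\infty$, and let $f^j$ be a critical point of $I(\cdot\,;R_j)$ in $\mathcal H_{R_j}$. Then a subsequence of $f^j$ converges locally uniformly to an $n$-vortex.
\end{prop}

\begin{proof}
The constants below depend on $n$ and $t$ but not on $j$. Taking $\rho=R_j$ in \eqref{poho} gives
\begin{equation}\label{potbound}
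2\int_0^{R_j}W(f^j)\,r\,dr\le n^2 .
\end{equation}

\textbf{Step 1:} Convergence.
By \eqref{potbound}, the maps $\eta^j$ are bounded in $L^4_{loc}(\R^2)$. The right-hand side of \eqref{PDE} is then bounded in $L^{4/3}_{loc}$. Interior estimates for elliptic systems with constant coefficients bound $\eta^j$ in $W^{2,4/3}_{loc}\subset L^\infty_{loc}$, and then in every $C^k_{loc}$. A subsequence converges to a smooth entire solution of the form \eqref{ansatz}, with profile $f$.

\textbf{Step 2:} The limit at infinity.
Let $J\subset[1,R_j]$ be an interval of length one. Then $\|f^j\|_{L^4(J)}\le C$ by \eqref{potbound}, and \eqref{ODE} gives
\[
|(f^j)''|\le C\left(1+|(f^j)'|+|f^j|^3\right)\quad\text{in }J.
\]
The interpolation inequality $\|g'\|_{L^1(J)}\le\varepsilon\|g''\|_{L^1(J)}+C_\varepsilon\|g\|_{L^1(J)}$ now bounds $f^j$ in $W^{2,1}(J)\subset C^1(J)$. Thus the functions $W(f^j)$ are uniformly Lipschitz on the whole of $[1,R_j]$, and \eqref{potbound} implies $W(f^j(r))\le Cr^{-1/2}$ there.

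The zeros of $W$ are $(\pm1,0)$ and $(0,\pm1)$. Given $\varepsilon\in(0,\frac12)$, there is therefore $r_\varepsilon$, independent of $j$, such that $f^j(r)$ is within $\varepsilon$ of one of these points for all $r\in[r_\varepsilon,R_j]$. By continuity it is always the same point, and this point is $f^j(R_j)=(1,0)$. It follows that $|f(r)-(1,0)|\le\varepsilon$ for $r\ge r_\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Existence follows by applying Proposition~\ref{compact} to minimizers of $I$. The expansion \eqref{asym} is proved in Section~\ref{s_asym}. Using it in \eqref{poho} and letting $\rho\to\infty$ gives $2\int_0^\infty W(f)\,r\,dr=n^2$.
\end{proof}

\section{Vortex structure in degree $-1$}\label{s_one}

In this section $n=-1$. We set
\[
p=f_-+f_+,\qquad q=f_--f_+,\qquad a=1+\frac t2,\qquad b=1-\frac t2,
\]
so that $a>b>0$. With $\mathcal D=\Delta_r-r^{-2}$, the sum and the difference of the equations \eqref{ODE} are
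\begin{equation}\label{pq}
\begin{aligned}
a\,\mathcal Dp&=pF,&\qquad F&=\tfrac14(3p^2+q^2)-1,\\
b\,\mathcal Dq&=qG,&\qquad G&=\tfrac14(p^2+3q^2)-1.
\end{aligned}
\end{equation}
The condition at infinity is $p,q\to1$. For any vortex, $p$ and $q$ extend to smooth odd functions of $r$.

\subsection{Main ingredients}

In the new variables
\begin{equation}\label{Wpq}
W=\tfrac3{16}(p^4+q^4)+\tfrac18p^2q^2-\tfrac12(p^2+q^2)+\tfrac12,
\end{equation}
and \eqref{I} becomes
\[
I=\int_0^R\left[\frac a2\Big((p')^2+\frac{p^2}{r^2}\Big)+\frac b2\Big((q')^2+\frac{q^2}{r^2}\Big)+W\right]r\,dr .
\]
This is unchanged when $(p,q)$ is replaced by $(|p|,|q|)$. So there are nonnegative minimizers, and Proposition~\ref{compact} gives a vortex with $p,q\ge0$. Viewed as a radial function on $\R^4$, $p/r$ solves $a\Delta(p/r)=F\,p/r$, and similarly for $q/r$. By the strong maximum principle both are positive on $[0,\infty)$. We fix this solution $(p,q)$ for the rest of the section.

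\begin{lem}\label{order}
In $(0,\infty)$ we have $p<q$ and $p^2+q^2<2$. Consequently $p<1$ and
\begin{equation}\label{Fbound}
\tfrac12(1-p^2)\le-F\le1-p^2 .
\end{equation}
\end{lem}

\begin{proof}
The quotient $\phi=p/q$ is smooth on $[0,\infty)$, tends to $1$ at infinity, and solves
\[
(rq^2\phi')'=rq^2\phi\,(F/a-G/b).
\]
At $r=0$ we have $F/a-G/b=1/b-1/a>0$, so $\phi$ is initially increasing. Every maximum point of $\phi$ is therefore interior, and $F/a\le G/b$ there.

Suppose $\lambda=\sup\phi>1$. At a maximum point, $F-G=\frac12(p^2-q^2)>0$. If $G\le0$ there, then $G/b\le G/a<F/a$, which is impossible. So $G>0$ at this point, and $M=\sup p$ satisfies
\[
M^2(1+3\lambda^{-2})>4 .
\]
In particular $M>1$, so $M$ is attained. Where it is attained, $\mathcal Dp<0$ and hence $F<0$. Since $q\ge p/\lambda$, this gives $M^2(3+\lambda^{-2})<4$. The two inequalities contradict $\lambda>1$. Thus $p\le q$, and $F\le G$.

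If $p^2+q^2\ge2$ somewhere, then $p^2+q^2$ attains a maximum which is at least $2$. At that point $G\ge\frac12(p^2+q^2)-1\ge0$, and
\[
p^2F+q^2G\ge\tfrac12(p^2+q^2)^2-(p^2+q^2)\ge0 .
\]
Therefore
\[
\tfrac12\Delta_r(p^2+q^2)>\frac{p^2F}{a}+\frac{q^2G}{b}\ge\frac{p^2F+q^2G}{a}\ge0,
\]
a contradiction. We now have $p^2\le q^2<2-p^2$, which gives $p<1$ and \eqref{Fbound}.

Finally, a point $r>0$ where $p=q$ would be a maximum point of $\phi$ with $F=G<0$. Then $F/a>G/b$, which we have excluded.
\end{proof}

One would like both $p$ and $q$ to be increasing. This fails for $t>1$, since $q=1+\frac{t-1}{2r^2}+O(r^{-4})$ by \eqref{asym}. The following bounds are a sufficient substitute.

\begin{lem}\label{logder}
The functions $u=rp'/p$ and $v=rq'/q$ satisfy
\[
0\le u<1,\qquad -\tfrac14<v\le u\qquad\text{in }(0,\infty).
\]
\end{lem}

\begin{proof}
A dot denotes $r\frac{d}{dr}$. Both $u$ and $v$ tend to $1$ at the origin and, by \eqref{asym}, to $0$ at infinity. From \eqref{pq},
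\begin{equation}\label{ric}
\dot u=1-u^2+\frac{r^2F}{a},\qquad \dot v=1-v^2+\frac{r^2G}{b}.
\end{equation}
Differentiating, with $\Phi=3p^2u+q^2v$ and $\Psi=p^2u+3q^2v$, we get
\begin{equation}\label{ric2}
\ddot u+2u\dot u=\frac{r^2}{2a}(4F+\Phi),\qquad \ddot v+2v\dot v=\frac{r^2}{2b}(4G+\Psi).
\end{equation}

\textbf{Step 1:} First bounds on $u$.
We have $(r^3(p/r)')'=r^2\mathcal Dp<0$, so $u<1$. Also $(p'+p/r)'=\mathcal Dp<0$ and $p'+p/r\to0$ at infinity, so $u>-1$. By \eqref{ric} and \eqref{Fbound}, $-\dot u\le r^2/a$. Integrating from the origin gives
\begin{equation}\label{ulow}
1-u\le\frac{r^2}{2a}.
\end{equation}

\textbf{Step 2:} $u\ge0$ and $v\le u$.
Let $\ell=-\inf u\in[0,1)$ and $d=\sup(v-u)\ge0$. If $\ell>0$, then at a minimum point of $u$ we have $4F+\Phi\ge0$ by \eqref{ric2}. Since $-4F\ge2(1-p^2)\ge q^2-p^2$, it follows that
\[
q^2v\ge3p^2\ell+(q^2-p^2)\ge\ell q^2
\]
at that point. Hence $d\ge2\ell$ in all cases, and it suffices to prove $d=0$.

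Suppose $d>0$, and consider a point where $v-u=d$. There $u+v=2u+d\ge0$, so $v\ge|u|$ and $v>0$. Thus $\Psi\ge0$, and
\[
\frac\Phi a-\frac\Psi b\le\frac{\Phi-\Psi}{a}=\frac2a(p^2u-q^2v)\le-\frac{2p^2d}{a}.
\]
At the same point $\dot u=\dot v$ and $\ddot u\ge\ddot v$. In particular \eqref{ric} gives $r^2(F/a-G/b)=-d(u+v)$. Subtracting the equations \eqref{ric2}, we find
\[
-2d\,\dot u\le-2d(u+v)-\frac{r^2p^2d}{a},\qquad\text{that is,}\qquad \dot u\ge u+v+\frac{r^2p^2}{2a}.
\]
On the other hand, $\dot u\le1-u^2-\frac{r^2}{2a}(1-p^2)$ by \eqref{ric} and \eqref{Fbound}. Therefore
\[
\frac{r^2}{2a}\le1-u^2-u-v<1-u,
\]
which contradicts \eqref{ulow}.

\textbf{Step 3:} We claim that
\begin{equation}\label{uup}
p^2u^2\le4(1-u)(1-p^2).
\end{equation}
Indeed $ap''=pF+ap(1-u)/r^2\ge-p(1-p^2)$, and $p'\ge0$ by Step 2. So $a(p')^2-\frac12(1-p^2)^2$ is nondecreasing, and it tends to $0$. This gives
\[
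p^2u^2\le\frac{r^2}{2a}(1-p^2)^2 .
\]
Next, by \eqref{ric} and \eqref{Fbound},
\[
\left[r^2(1-u)\right]'=r(1-u)^2-\frac{r^3F}{a}\ge\frac{r^3}{2a}(1-p^2).
\]
As $1-p^2$ is nonincreasing, integration yields $1-u\ge\frac{r^2}{8a}(1-p^2)$. The claim follows.

\textbf{Step 4:} $v>-\frac14$.
Otherwise $v$ has a minimum point at which $v\le-\frac14$. There $4G+\Psi\ge0$, which means
\begin{equation}\label{vmin}
p^2(1+u)+3q^2(1+v)\ge4 .
\end{equation}
This forces $v>-1$, and then $G=b(v^2-1)/r^2<0$ by \eqref{ric}. So $\Psi>0$, and $p^2u\ge\frac34q^2$. In particular $u\ge\frac34$, and \eqref{uup} gives $p^2\le\frac{16}{25}$. But $\frac34q^2\le p^2$ and \eqref{vmin} give
\[
4\le2p^2+\tfrac94q^2\le5p^2,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

\textbf{Step 1:} Properties (a) and (b).
We have
\[
f_-=\frac{p+q}2,\quad f_+=\frac{p-q}2,\quad f_-^2+f_+^2=\frac{p^2+q^2}2,\quad \frac{|f_+|}{f_-}=\frac{1-p/q}{1+p/q}.
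\]
So (a) follows from Lemma~\ref{order}, and (b) from $u\ge0$ and $u\ge v$.

\textbf{Step 2:} An identity for the quotients.
Let $(\tilde p,\tilde q)$ come from an arbitrary vortex of degree $-1$. Put
\[
\alpha=\tilde p/p,\qquad\beta=\tilde q/q,\qquad X=\tilde p^{\,2}-p^2,\qquad Y=\tilde q^{\,2}-q^2 .
\]
The functions $\alpha,\beta$ are smooth on $[0,\infty)$, and we do not assume that they have a sign. By \eqref{pq},
\[
a\,(p^2\dot\alpha)^{\textstyle\cdot}=\frac{r^2}4p^2\alpha\,(3X+Y),\qquad
b\,(q^2\dot\beta)^{\textstyle\cdot}=\frac{r^2}4q^2\beta\,(X+3Y).
\]
Multiply these by $2\dot\alpha$ and $2\dot\beta$, and use $2p^2\alpha\dot\alpha=\dot X-2uX$ and $2q^2\beta\dot\beta=\dot Y-2vY$. For
\[
H=ap^2\dot\alpha^2+bq^2\dot\beta^2-\frac{r^2}8\left(3X^2+2XY+3Y^2\right)
\]
we obtain, with $\mu_1=3+8u$ and $\mu_2=3+8v$,
\begin{equation}\label{Hdot}
\begin{aligned}
\dot H-\tfrac12H={}&-\left(2u+\tfrac12\right)ap^2\dot\alpha^2-\left(2v+\tfrac12\right)bq^2\dot\beta^2\\
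&-\frac{r^2}{16}\left[3\mu_1X^2+(\mu_1+\mu_2)XY+3\mu_2Y^2\right].
\end{aligned}
\end{equation}

\textbf{Step 3:} Uniqueness.
By Lemma~\ref{logder}, the first two terms on the right of \eqref{Hdot} are nonpositive, and $\mu_1,\mu_2\in[1,11]$. Hence $(\mu_1+\mu_2)^2\le14\mu_1\mu_2<36\mu_1\mu_2$, and the form in brackets is positive definite. So $r^{-1/2}H$ is nonincreasing.

At the origin $H=O(r^4)$, and at infinity $H=O(r^{-2})$ by \eqref{asym}. Thus $r^{-1/2}H$ tends to zero at both ends, and $H\equiv0$. Now \eqref{Hdot} gives $X=Y=0$, that is, $\alpha^2=\beta^2=1$. Since $\alpha$ and $\beta$ are continuous and tend to $1$, we conclude that $(\tilde p,\tilde q)=(p,q)$. \qed

\section{Vortices of large degree}\label{s_large}

We now take $t=1$ and $N=|n+1|\ge2$, and set
\[
p=f_-+f_+,\qquad q=\sgn(n+1)\,(f_--f_+).
\]
Every $f\in\mathcal H_R$ vanishes at the origin. Expanding the energy and integrating the exact derivatives $(pq)'$ and $(f_-f_+)'$, we find $I(f;R)=\int_0^R\Lambda\,r\,dr+\frac{n+1}2$, where
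\begin{equation}\label{Lambda}
\begin{aligned}
\Lambda={}&\frac34(p')^2+\frac14(q')^2-\frac Nr\,qp'+\frac{N^2}{4r^2}(p^2+3q^2)+W\\
&+\frac{3p^2+q^2-8Npq}{4r^2},
\end{aligned}
\end{equation}
and $W$ is given by \eqref{Wpq}. Note that $\Lambda$ is invariant under $(p,q)\mapsto(-p,-q)$.

At radii comparable to $N$, the coefficients in the first line of \eqref{Lambda} vary slowly and the second line is small. We will show that a zero of $p$ at $r=\frac{\sqrt5}2N$ costs at least about $\frac8{45}N$. In contrast, the sign of the whole core can be reversed by a wall near $r=\sqrt2N$, at a cost of at most about $\frac{\sqrt2}8N$. The theorem will follow from $\frac{\sqrt2}8<\frac8{45}$.

\subsection{Main ingredients}

We use the following two sets of constants, in which $\gamma_i=1/(\rho_i\lambda_i)$ and $\kappa_i=\rho_i\lambda_i^3$:
\[
\begin{array}{c|cccc}
i&\rho_i&\lambda_i&\gamma_i&\kappa_i\\ \hline
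1&\sqrt5/2&2/\sqrt5&1&4/5\\
2&\sqrt2&1&1/\sqrt2&\sqrt2
\end{array}
\]
Write $w=1-p^2$ and $z=q^2$, and define
\begin{gather*}
U_1=\tfrac3{16}(w-z)^2+\tfrac14(1+w)z,\qquad U_2=\tfrac3{16}(w-z)^2+\tfrac14wz,\\
\mathcal L_i=\tfrac34(p')^2+\tfrac14(q')^2-\gamma_i\,qp'+U_i(p,q).
\end{gather*}
Both potentials vanish at $\pm e$, where $e=(1,0)$. Comparing coefficients shows that
\begin{equation}\label{frozenpot}
\frac{p^2+3q^2}{4\rho_i^2}+W=\lambda_i^4\,U_i\Big(\frac p{\lambda_i},\frac q{\lambda_i}\Big)+\text{const}.
\end{equation}
So $\mathcal L_i$ is, up to scaling and an additive constant, the first line of \eqref{Lambda} frozen at $r=\rho_iN$.

\begin{lem}\label{wall}
There are $T>0$ and a path $g\in H^1((0,T);\R^2)$ from $-e$ to $e$ with $\int_0^T\mathcal L_2(g)<\frac18$.
\end{lem}

\begin{proof}
On $\R$, take $p=\tanh(y/2)$ and $q=\sqrt{6/7}\,\sech(y/2)$. Then $U_2=\frac{171}{784}w^2$ and $\int w^2=\frac83$. The four terms of $\mathcal L_2$ integrate to
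\[
\frac12+\frac1{14}-\frac\pi2\sqrt{\frac37}+\frac{57}{98}
=\frac{113}{98}-\frac\pi2\sqrt{\frac37}<1.1531-1.0283<\frac18 .
\]
The path converges exponentially to $\pm e$, so it can be cut off.
\end{proof}

The term $-\gamma_iqp'$ has no sign. To bound the action from below we construct explicit subsolutions of the associated Hamilton--Jacobi equations.

\begin{lem}\label{calib}
For $i=1,2$ there are functions $S_i,D_i:\R^2\to\R$ with the following properties.
\begin{enumerate}
\item[(a)] $S_i$ is locally Lipschitz, $S_i(0,q)=0$, $S_1(\pm e)=\frac19$ and $S_2(\pm e)=0$.
\item[(b)] $D_i\ge0$, and $D_i$ has a positive infimum on every compact subset of $\R^2\setminus\{\pm e\}$.
\item[(c)] For every $g\in H^1((y_0,y_1);\R^2)$,
\begin{equation}\label{lower}
\int_{y_0}^{y_1}\mathcal L_i(g)\ge S_i(g(y_1))-S_i(g(y_0))+\int_{y_0}^{y_1}D_i(g).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
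We will define $S_i$ for $p\ge0$ and extend it by $S_i(-p,-q)=S_i(p,q)$. It will be continuous, and $C^1$ on each of the closed regions cut out by the lines $p=0,\pm1$ and $q=0$. Put
\[
A=\partial_pS_i+\gamma_iq,\qquad B=\partial_qS_i .
\]
Completing the squares gives
\[
\mathcal L_i-\partial_pS_i\,p'-\partial_qS_i\,q'\ge U_i-\tfrac13A^2-B^2 .
\]
We take the right-hand side as $D_i$, using the smallest of its values where regions meet. The chain rule holds almost everywhere along $g$, since $g'$ is tangent to any given line at almost every time when $g$ lies on that line. It therefore suffices to check, on each closed region in $\{p\ge0\}$, that
\begin{equation}\label{HJ}
A^2+3B^2<3U_i\qquad\text{except at }e .
\end{equation}

\textbf{Step 1:} The function $S_1$.
With $q^+=\max(q,0)$, let
\[
S_1=\begin{cases}
\frac16\left(p-\frac13p^3-p\,(q^+)^2\right)+\frac3{16}\,pwq,&0\le p\le1,\\[3pt]
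\frac19-\frac16(q^+)^2-\frac12(p-1)q,&p\ge1.
\end{cases}
\]
For $p\ge1$ we have $A=\frac12q$ and $|B|\le\frac12(p-1)+\frac13|q|$. Hence
\[
A^2+3B^2\le\tfrac94(p-1)^2+\tfrac34z,\qquad\text{while}\qquad 3U_1\ge\tfrac9{16}(w^2+z^2)+\tfrac34z .
\]
As $|w|=(p+1)(p-1)$, this proves \eqref{HJ} for $p\ge1$.

For $0\le p\le1$, set $k=\frac58+\frac9{16}w$ and $Z=w-z$. Then
\[
A=\tfrac16\left(w-(q^+)^2\right)+kq,\qquad B=p\left(\tfrac3{16}w-\tfrac13q^+\right).
\]
We have $|A|\le\frac16|Z|+k|q|$. This is clear for $q\ge0$. For $q<0$ it follows from $A\ge-k|q|$, since $A\le\frac16Z$ when $|q|\le1$ and $A<0$ when $|q|>1$. Also $w^2\le Z^2+2z$, and so
\[
B^2\le(1-w)\max\left(\tfrac9{256}w^2,\tfrac19z\right)\le(1-w)\left(\tfrac9{256}Z^2+\tfrac19z\right).
\]
Therefore $3U_1-A^2-3B^2\ge Q_w(|Z|,|q|)$, where
\begin{align*}
Q_w(x_1,x_2)={}&\left(\tfrac9{16}-\tfrac{27}{256}(1-w)\right)x_1^2+\left(\tfrac34(1+w)-\tfrac13(1-w)\right)x_2^2\\
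&-\left(\tfrac16x_1+kx_2\right)^2 .
\end{align*}
For fixed $(x_1,x_2)$ this is concave in $w$. At the endpoints,
\begin{align*}
Q_0&=\tfrac{117}{256}x_1^2+\tfrac5{12}x_2^2-\left(\tfrac16x_1+\tfrac58x_2\right)^2,\\
Q_1&=\tfrac9{16}x_1^2+\tfrac32x_2^2-\left(\tfrac16x_1+\tfrac{19}{16}x_2\right)^2 .
\end{align*}
Both forms are positive definite by the Cauchy--Schwarz inequality, because
\[
\frac{64}{1053}+\frac{15}{16}<1\qquad\text{and}\qquad\frac4{81}+\frac{361}{384}<1 .
\]
Since $Z=q=0$ only at $e$, \eqref{HJ} follows.

\textbf{Step 2:} The function $S_2$.
Let $\chi(q)=\int_0^q\min(\sigma^2,1)\,d\sigma$ and
\[
\sqrt8\,S_2=\begin{cases}
p\left[\left(w-\frac13w^2\right)q-\chi(q)\right],&0\le p\le1,\\[3pt]
-2(p-1)q-\chi(q),&p\ge1.
\end{cases}
\]
Both sides of \eqref{HJ} are even in $q$, so we assume $q\ge0$. For $p\ge1$ we have $A=0$ and
\[
24B^2=3\left(2(p-1)+\chi'\right)^2\le3(z-w)^2=24U_2-\tfrac32(z+w)^2 .
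\]
The inequality is strict if $p>1$. The last term is nonzero if $p=1$ and $q\ne0$. So \eqref{HJ} holds for $p\ge1$.

For $0\le p\le1$, now set $k=\frac13w(13-5w)\ge w$. Then $\sqrt8A=kq-\chi$, and \eqref{HJ} reads
\begin{equation}\label{HJ2}
(kq-\chi)^2+3(1-w)\left(\chi'-w+\tfrac13w^2\right)^2<\tfrac92(w-z)^2+6wz .
\end{equation}
The right-hand side equals $4z^2+\frac92(w-\frac13z)^2$. We distinguish three cases, which cover all points other than $e$.

\emph{Case 1: $q>0$ and $\chi\ge kq$.} Then $z\ge\chi'\ge\chi/q\ge k\ge w$, and $\chi\le\frac12z$. The left-hand side of \eqref{HJ2} is at most $\frac14z^2+3z^2<4z^2$.

\emph{Case 2: $w>0$, $q\le1$ and $\chi\le kq$.} Here $\chi=\frac13q^3$. Write $z=\tau w$, $s=\tau-1$ and $m=12-5w$, so that $0\le\tau\le m+1$. After division by $w^2$, the right-hand side of \eqref{HJ2} minus its left-hand side is
\[
\Theta=\tfrac92s^2+6\tau-\tfrac19w\,\tau(m-s)^2-3(1-w)\left(s+\tfrac13w\right)^2 .
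\]
We use
\[
\tau(m-s)^2=m^2\tau-2ms-s^2(2m-\tau)\le m^2\tau-2ms,
\]
together with $wm^2\le\frac{256}5$; the maximum of $wm^2$ on $[0,1]$ is at $w=\frac45$. This gives $\Theta\ge c_2s^2+c_1s+c_0$, with
\[
c_2=\tfrac32+3w,\qquad c_1=\tfrac{14}{45}+\tfrac23w+\tfrac89w^2,\qquad c_0=\tfrac{14}{45}-\tfrac13w^2(1-w).
\]
Now $c_0\ge\frac{14}{45}-\frac4{81}>\frac14$, and $0<c_1\le\frac{14}{45}+\frac{14}9w<\min(2,\frac12c_2)$. Thus $c_1^2<c_2<4c_0c_2$, and $\Theta>0$.

\emph{Case 3: $q>1$ and $\chi\le kq$.} Divide \eqref{HJ2} by $z$ and fix $w$. On the interval $[1,q]$, the function $\chi/q$ increases and stays at most $k$, while $\chi'=1$. So the left-hand side decreases along this interval. The right-hand side is $\frac92z-3w+\frac92w^2/z$, which increases. The inequality therefore follows from Case 2 at $q=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

Let $r_i=\rho_iN$ and $R\ge2N$. For $\sigma\in\{+,-\}$, let $f^\sigma$ minimize $I(\cdot\,;R)$ on the weakly closed set
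\[
\{f\in\mathcal H_R:\ \sigma\,p(r_1)\ge0\}.
\]
Denote the minimum by $I^\sigma$. Then $I^0=\min(I^+,I^-)$ is the minimum of $I$ on $\mathcal H_R$. We will show that for large $N$ neither constraint is active, uniformly in $R$.

Below, $C$ denotes absolute constants, and $\varepsilon\in(0,1)$ is a small number to be fixed in Step 4. The terms $O(1)$ may depend on $\varepsilon$, but not on $N$ or $R$.

\textbf{Step 1:} Local bounds.
Let $0\le\zeta\le1$ be a cut-off function, with $|\zeta'|\le2$, which is supported in $[N,2N]$ in an interval of length $3$ and equals $1$ on its middle third. The variations $(1+\delta\zeta^4)f^\sigma$ respect the constraint for small $|\delta|$. Differentiate at $\delta=0$. Since $\frac12\le N/r\le1$ on the support and $f\cdot\nabla W(f)\ge|f|^4/C-C$, we obtain, for $f=f^\sigma$,
\[
\int\zeta^4\left(|f'|^2+|f|^4\right)dr\le C+C\int\zeta^3\left(|f||f'|+|f|^2\right)dr .
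\]
By Young's inequality the left-hand side is at most $C$. So $f^\sigma$ is bounded by $C$ in $H^1$, and hence in $L^\infty$, on every unit interval in $[N+1,2N-1]$.

Near $r_i$ we rescale by setting
\[
g(y)=\lambda_i^{-1}\,(p,q)\big(r_i+y/\lambda_i\big).
\]
Fix $L$, and let $J\subset[-2L,2L]$ be an interval. If $g$ is bounded in $H^1(J)$, then \eqref{Lambda} and \eqref{frozenpot} give
\begin{equation}\label{freeze}
\int_{r_i+J/\lambda_i}\Lambda\,r\,dr=\kappa_iN\int_J\mathcal L_i(g)\,dy+c^{(i)}N|J|+O(1).
\end{equation}
Here $c^{(i)}$ is a constant, and the error depends only on $L$ and the $H^1$ bound. The number $L$ will depend only on $\varepsilon$.

\textbf{Step 2:} Approach to the wells.
Let $g$ be the rescaling of $f^\sigma$ near $r_i$. We claim that there is $L\ge T+2$, depending only on $\varepsilon$, with the following property for all large $N$. There are $y_-\in[-2L,-L]$, $y_+\in[L,2L]$ and $e_-,e_+\in\{e,-e\}$ such that
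\begin{equation}\label{near}
|g(y_\pm)-e_\pm|\le\varepsilon .
\end{equation}

Let $J$ be either of the two intervals. On $J$, replace $g$ by the constant $e$, interpolating linearly on a unit interval at each end. This does not alter $p(r_1)$. By minimality and \eqref{freeze}, $\int_J\mathcal L_i(g)\le C$ once $N$ is large. Since $|g|\le C$, \eqref{lower} gives $\int_JD_i(g)\le C$, with $C$ independent of $L$. The claim follows from Lemma~\ref{calib}(b) when $L$ is large enough.

\textbf{Step 3:} Reversing the core. We show that
\begin{equation}\label{flip}
\max(I^+,I^-)\le I^0+\sqrt2\,N\left(\tfrac18+C\varepsilon\right)+O(1).
\end{equation}
Choose $\sigma$ with $I^\sigma=I^0$, and apply Step 2 to $f^\sigma$ with $i=2$. By \eqref{lower} and \eqref{near},
\[
\int_{y_-}^{y_+}\mathcal L_2(g)\ge-C\varepsilon .
\]
We build a competitor as follows. Change the sign of $f^\sigma$ on the whole region $y\le y_-$, down to $r=0$; this leaves the energy of that region unchanged. Keep $f^\sigma$ for $y\ge y_+$. In between, join $-g(y_-)$ to $-e_-$, then $-e_-$ to $e_+$, and then $e_+$ to $g(y_+)$.

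The first and last pieces are linear, take unit time, and have action at most $C\varepsilon$. The middle piece is constant if $e_+=-e_-$. Otherwise it is the path of Lemma~\ref{wall} or its negative, extended by a constant. The competitor has the opposite value of $p(r_1)$, so it is admissible for $I^{-\sigma}$. Now \eqref{freeze} gives \eqref{flip}.

\textbf{Step 4:} The constraints are not active.
Fix either sign $\sigma$, and let $g=(g_1,g_2)$ be the rescaling of $f^\sigma$ near $r_1$. Suppose that $|g_1(0)|\le\varepsilon$. By Lemma~\ref{calib} and \eqref{near},
\[
\int_0^{y_+}\mathcal L_1(g)\ge S_1(g(y_+))-S_1(g(0))\ge\tfrac19-C\varepsilon .
\]
The reflection $g\mapsto(-g_1(-y),g_2(-y))$ preserves the action. So the same bound holds on $[y_-,0]$, and
\[
\int_{y_-}^{y_+}\mathcal L_1(g)\ge\tfrac29-C\varepsilon .
\]
If $e_-\ne e_+$, change the sign of $f^\sigma$ on the region $y\le y_-$. The values at $y_-$ and $y_+$ are then both within $\varepsilon$ of $e_+$, and we join them through $e_+$ by a path of action at most $C\varepsilon$. The result belongs to $\mathcal H_R$, so \eqref{freeze} gives
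\[
I^0\le I^\sigma-\tfrac45N\left(\tfrac29-C\varepsilon\right)+O(1).
\]
Together with \eqref{flip}, this yields
\[
\frac8{45}\le\frac{\sqrt2}8+C\varepsilon+\frac{O(1)}N .
\]
But $45\sqrt2<64$. We may therefore fix $\varepsilon$, and then $N_0$, so that this inequality is false for $N\ge N_0$. We have proved that
\begin{equation}\label{sep}
\sigma\,p^\sigma(r_1)>\lambda_1\varepsilon\qquad\text{for }\sigma=\pm,\quad N\ge N_0,\quad R\ge2N,
\end{equation}
where $p^\sigma=f^\sigma_-+f^\sigma_+$.

\textbf{Step 5:} Conclusion.
Fix $n$ with $|n+1|\ge N_0$. By \eqref{sep}, $f^+$ and $f^-$ are local minimizers of $I$ in $\mathcal H_R$, and hence critical points. By Proposition~\ref{compact}, they converge to $n$-vortices along a sequence $R\to\infty$. The bound \eqref{sep} is uniform in $R$, so $f_-+f_+$ is positive at $r_1$ for one limit and negative for the other. \qed

\section{Asymptotics}\label{s_asym}

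It remains to prove \eqref{asym}. The system \eqref{ODE} has the form
\begin{equation}\label{matrix}
Mf''+\frac1rM_1f'+\frac1{r^2}M_2f=\frac12\nabla W(f),\qquad M=\begin{pmatrix}1&t/2\\t/2&1\end{pmatrix},
\end{equation}
where $M_1$ and $M_2$ are constant matrices. Both $M$ and $\frac12D^2W(1,0)=\operatorname{diag}(2,1)$ are positive definite. This allows us to compare with a single scalar inequality.

\begin{lem}\label{approx}
Let $f$ be an $n$-vortex and $k>0$. Suppose that $\bar f$ is smooth, tends to $(1,0)$, and solves \eqref{matrix} up to an error $O(r^{-k})$ as $r\to\infty$. Then $|f-\bar f|+|f'-\bar f'|=O(r^{-k})$.
\end{lem}

\begin{proof}
The difference $g=f-\bar f$ tends to zero and satisfies
\begin{equation}\label{geq}
Mg''=\left(\operatorname{diag}(2,1)+o(1)\right)g+O(r^{-1})\,g'+O(r^{-k}).
\end{equation}
Let $\varphi=Mg\cdot g$. By Young's inequality there are $c,C>0$ such that, for large $r$,
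\[
\varphi''=2Mg'\cdot g'+2Mg''\cdot g\ge c\,\varphi-Cr^{-2k}.
\]
Choose $r_0$ so that this holds on $[r_0,\infty)$, together with $(r^{-2k})''\le\frac c2r^{-2k}$. Then choose $C'\ge2C/c$ with $\varphi(r_0)\le C'r_0^{-2k}$. The function $\psi=\varphi-C'r^{-2k}$ satisfies $\psi''\ge c\psi$, is nonpositive at $r_0$, and tends to zero. Hence $\psi\le0$, and $g=O(r^{-k})$. The bound on $g'$ follows from \eqref{geq} by interpolation on unit intervals.
\end{proof}

\begin{proof}[Proof of \eqref{asym}]
Insert $\bar f=(1+a_-r^{-2},\,a_+r^{-2})$ into \eqref{ODE}. The error is a polynomial in $r^{-2}$ with no constant term. Its coefficients of $r^{-2}$ vanish exactly when $2a_-=-n^2$ and $a_+=\frac t2n(n+2)$. With these values, Lemma~\ref{approx} applies with $k=4$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABL} S.~Alama, L.~Bronsard and X.~Lamy, Vortex structure in $p$-wave superconductors, \emph{J. Math. Phys.} 56 (2015), no.~11; arXiv:1411.3665. Theorem numbers refer to the arXiv version.

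\bibitem{AG} S.~Alama and Q.~Gao, Symmetric vortices for two-component Ginzburg--Landau systems, \emph{J. Differential Equations} 255 (2013); arXiv:1211.5652.

\bibitem{BMR} H.~Brezis, F.~Merle and T.~Rivi\`ere, Quantization effects for $-\Delta u=u(1-|u|^2)$ in $\R^2$, \emph{Arch. Rational Mech. Anal.} 126 (1994), 35--58.

\bibitem{GB} J.~Garaud and E.~Babaev, Properties of skyrmions and multi-quanta vortices in chiral $p$-wave superconductors, \emph{Sci. Rep.} 5 (2015); arXiv:1507.04634.

\bibitem{HA} R.~Heeb and D.~F.~Agterberg, Ginzburg--Landau theory for a $p$-wave Sr$_2$RuO$_4$ superconductor: vortex core structure and extended London theory, \emph{Phys. Rev. B} 59 (1999), 7076.

\bibitem{KS} R.~V.~Kohn and P.~Sternberg, Local minimisers and singular perturbations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 69--84.

\bibitem{KLS} M.~Kowalczyk, X.~Lamy and P.~Smyrnelis, Entire vortex solutions of negative degree for the anisotropic Ginzburg--Landau system, \emph{Arch. Ration. Mech. Anal.} 245 (2022); arXiv:2110.07651.

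\bibitem{M} P.~Mironescu, Les minimiseurs locaux pour l'\'equation de Ginzburg--Landau sont \`a sym\'etrie radiale, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 323 (1996), 593--598.

\bibitem{SE} J.~A.~Sauls and M.~Eschrig, Vortices in chiral, spin-triplet superconductors and superfluids, \emph{New J. Phys.} 11 (2009); arXiv:0903.0011.

\end{thebibliography}

\end{document}
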